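# A short proof of global well-posedness for the generalized parabolic Anderson model on the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Zhu and Zhu proved that $(\partial_t-\Delta)u=F(u)\eta$ is globally well posed on $\mathbb R^2$ for slowly growing enhanced noise of regularity $-1-\kappa$, where $\kappa<\sqrt5-2$. We give a short proof, which works for every $\kappa<1/3$ and in every dimension. It consists of one linear estimate and one maximum-point argument. Each is used once for existence and once for uniqueness.

## 1. Introduction

We study
$$\mathcal Lu=F(u)\eta,\qquad u(0)=u_0,\qquad \mathcal L=\partial_t-\Delta, \tag{1}$$
where $F$ is bounded and $\eta$ has spatial regularity $-1-\kappa$.

**Known results.** The local theory is due to Gubinelli, Imkeller and Perkowski [GIP] and to Hairer [Ha]. Hairer and Labbé [HL] solved the linear equation on the plane.

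On the torus, global bounds were obtained through a transport representation by Chandra, de Lima Feltes and Weber [CFW] for $\kappa<\bar\kappa\approx0.13$, and by Shen, Zhu and Zhu [SZZ1] for $\kappa<1/6$. Esquivel and Schwarzfischer [ES] then found a short argument on the torus, valid for smooth $F$ in the full subcritical regime. They compare $u$ with solutions started from constants, whose local existence time does not depend on the constant. Their argument uses the fixed-point theory of regularity structures, and it needs the noise norms and the data to be bounded in space.

On the plane, where noise and data grow, the only proof I know is that of Shen, Zhu and Zhu [SZZ2]. For $\kappa<\sqrt5-2$ they prove existence when $F\in C_b^2$, and uniqueness when $F''$ is also Lipschitz.

**What is new.** We prove the theorem of [SZZ2] in its own solution class and with the same assumptions on $F$. The proof also gives all $\kappa<1/3$ and all dimensions. It has three steps.

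1. A linear estimate bounds a weighted Hölder norm by a weighted supremum norm (Proposition 5).
2. It follows that, near a point $x_0$, a bounded solution hardly moves during the time in which $\psi=(1+t)(A+\langle x\rangle^p)$ increases by $1$.
3. This rules out a positive maximum of $u-\psi$, which gives existence. It also rules out a positive maximum of $|u-v|e^{-\psi}$, which gives uniqueness.

We need no high–low splitting of the noise, transport representation, optimization of exponents, exponentially weighted Besov spaces, or local solution theory for the singular equation. The external inputs are the textbook facts (F1)–(F4) of Section 3.

**Credit for ideas.** Combining comparison with shifts of $F$ is the idea of [ES]. Here it is localized at a maximum point, in the spirit of perturbed test functions [Ev], and a truncation of $F$ replaces the local theory. Time-dependent exponential weights come from [HL]. Controlling high norms by the supremum norm, and trading weight for regularity, are familiar from [MW, GH]. Our pointwise description of paracontrolled functions rests on [GIP, Lemma 2.3]; see also [MP].

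## 2. The result

Fix $d\ge1$, $T<\infty$ and $0<\kappa<1/3$. Choose $a$ and define $\beta,K,K_*$ by
$$\beta=1-\kappa,\qquad \frac{1+\kappa}2<a<\beta,\qquad K=1+3\,\frac{\beta+a}{\beta-a},\qquad K_*=7K^2 .$$
Note that $a+2\beta>2a+\beta>2$.

Write $u_t=u(t,\cdot)$, $P_t=e^{t\Delta}$ and $(\mathcal If)_t=\int_0^tP_{t-s}f_s\,ds$. Let $(\Delta_j)_{j\ge-1}$ be Littlewood–Paley blocks, let $S_j=\sum_{i<j}\Delta_i$, and put
$$f\prec h=h\succ f=\sum_jS_{j-1}f\,\Delta_jh,\qquad f\circ h=\sum_{|i-j|\le1}\Delta_if\,\Delta_jh .$$
For $m\ge0$ define
$$\|f\|_m=\sup_x\frac{|f(x)|}{\langle x\rangle^{m}},\qquad \|f\|_{b,m}=\sup_j2^{jb}\|\Delta_jf\|_m,\qquad |u|_{b,m}=\sup_t\|u_t\|_{b,m}+\sup_{s<t}\frac{\|u_t-u_s\|_m}{(t-s)^{b/2}} .$$
The second norm defines the space $\mathcal C^b_m$. The third is used only for $0<b<1$.

A *noise of weight* $\mu$ is a triple $(\eta,Z,\Psi)$, measurable in time, such that $Z_t=P_tZ_0+(\mathcal I\eta)_t$ and
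$$M:=\sup_{t\le T}\big(\|\eta_t\|_{\beta-2,\mu}+\|Z_t\|_{\beta,\mu}+\|\Psi_t\|_{2\beta-2,\mu}\big)<\infty .$$
Here $\Psi$ stands for the renormalized product $Z\circ\eta$, but no relation between $\Psi$ and $\eta$ is assumed.

Put $H=FF'$ and $u^\sharp=u-F(u)\prec Z$. As in [GIP] and [SZZ2, (4.2)], the product in (1) means
$$\begin{aligned}F(u)\eta={}&F(u)\prec\eta+F(u)\succ\eta+\big(F(u)-F'(u)\prec u\big)\circ\eta+(F'(u)\prec u^\sharp)\circ\eta\\&+\operatorname{Com}\big(F'(u),F(u)\prec Z,\eta\big)+F'(u)\operatorname{Com}\big(F(u),Z,\eta\big)+H(u)\Psi ,\end{aligned}\tag{2}$$
where $\operatorname{Com}(f,g,h)$ is the continuous extension of $(f\prec g)\circ h-f\,(g\circ h)$.

A *solution of weight* $m$ is a weak solution of (1) such that
$$\sup_{0<t\le T}\big(\|u_t\|_{\beta,m}+t^{1/2}\|u^\sharp_t\|_{2a,m}\big)<\infty .$$
Everything grows at most polynomially, so the weak and mild formulations are equivalent.

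**Theorem 1.** *Let $0<\mu\le1/K_*$, let $(\eta,Z,\Psi)$ be a noise of weight $\mu$, and let $u_0\in\mathcal C^\beta_\mu$.*

*(a) If $F\in W^{2,\infty}(\mathbb R)$, there is a solution of weight $m=K_*\mu$ such that, for every $\alpha\in(0,\beta)$,*
$$|u|_{\beta,m}+|u^\sharp|_{\alpha,m}+\sup_{0<t\le T}\big(\|u_t^\sharp\|_{\beta,m}+t^{a-\beta/2}\|u^\sharp_t\|_{2a,m}\big)<\infty. \tag{3}$$

*(b) If $F\in W^{3,\infty}(\mathbb R)$, there is at most one solution of weight $1/K_*$.*

**Corollary 2** ([SZZ2, Theorem 2.2]). *Let $d=2$ and $0<\kappa<\sqrt5-2$. There is $\mu_*>0$ with the following property. Let $s_0,D_0>0$ with $D_0+2s_0<\mu_*$. Let $(\eta,\Psi)\in L^\infty_T\mathcal C_{s_0}^{-1-\kappa}\times L^\infty_T\mathcal C_{s_0}^{-2\kappa}$ be an enhanced noise, $u_0\in\mathcal C^{1-\kappa}_{D_0}$ and $F\in C_b^2$. Then, for every finite $T$, equation (1) has a solution in the sense of [SZZ2, Definition 4.1]. It is unique if $F''$ is Lipschitz.*

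*Proof.* Take $\mu=D_0+2s_0$ and $Z=\mathcal I\eta$. By Lemma 3(ii) below, this gives a noise of weight $\mu$. The cited definition asks for a weak solution, with the product (2), for which
$$t^\omega\|u_t\|_{\alpha,D_\alpha}+\|u^\sharp_t\|_{\beta,D}+t^\gamma\|u_t^\sharp\|_{r,D}+\frac{s^\omega\|u_t-u_s\|_{D_\alpha}+s^\gamma\|u^\sharp_t-u^\sharp_s\|_D}{(t-s)^{\alpha/2}}$$
is bounded over $0<s<t\le T$. (For time continuity in $\mathcal C^\beta_D$, see Remark 8.) The parameters fixed there satisfy
$$0<\alpha<\beta,\quad\omega>0,\quad r>1+\kappa,\quad r-\beta<2\gamma<\beta,\quad \sqrt\mu\le D_\alpha\le D=\sqrt\mu/\ell ,$$
where $r$ and $\ell\in(0,1)$ do not depend on $\mu$ or $T$.

Choose $a=r/2$ and $\mu_*=(\ell/K_*)^2$. Then $K_*\mu\le\sqrt\mu$ and $a-\beta/2<\gamma$, so (3) gives the required bounds. Conversely, $\gamma<1/2$, $D\le1/K_*$ and $u=F(u)\prec Z+u^\sharp$. Hence every solution in the sense of [SZZ2] has weight $1/K_*$, and (b) applies. ∎

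## 3. Preliminaries

Implicit constants may depend on $d$, $T$, the exponents and an upper bound for $M$. The restriction of a noise to a subinterval of $[0,T]$ is again a noise, after a time shift. All constants are uniform over such subintervals.

We use the following standard facts; see [BCD, Chapter 2], and [GH, Section 2] for polynomial weights.

**(F1)** We have $\|f\prec h\|_{b,m+m'}\lesssim\|f\|_m\|h\|_{b,m'}$. Up to a constant, $\|f\|_{b,m}\|h\|_{b',m'}$ bounds

- $\|f\prec h\|_{b+b',m+m'}$ if $b<0$;
- $\|f\circ h\|_{b+b',m+m'}$ and $\|fh\|_{\min(b,b'),m+m'}$ if $b+b'>0$.

**(F2)** The operators $\Delta_j,S_j$ are uniformly bounded for $\|\cdot\|_m$, and $\|\nabla^k\Delta_jf\|_m\lesssim2^{jk}\|\Delta_jf\|_m$. For $0<b<1$ and $\delta_yf=f(\cdot-y)-f$,
$$\|f\|_{b,m}\simeq\|f\|_m+\sup_{y\ne0}\frac{\|\delta_yf\|_m}{|y|^b\langle y\rangle^m}.$$
In particular, $\|\Phi(f)\|_{b,m}\lesssim1+\|f\|_{b,m}$ for bounded Lipschitz $\Phi$, and likewise for $|\cdot|_{b,m}$.

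**(F3)** Let $k_{j,t}$ be the kernel of $\Delta_jP_t$. There is $c_0>0$ such that, with $e_j(t)=\exp(-c_04^jt)$,
$$\int|k_{j,t}(y)|\,|y|^b\langle y\rangle^m\,dy\lesssim2^{-jb}e_j(t)\qquad(b\ge0,\ 0\le t\le T).$$
This follows by scaling: if $\varphi$ is smooth and supported in an annulus, every Schwartz seminorm of $\varphi(\xi)e^{-\sigma|\xi|^2}$ is $O(e^{-c_0\sigma})$. Consequently $\|\Delta_jP_th\|_m\lesssim2^{-jb}e_j(t)\|h\|_{b,m}$ for all real $b$.

**(F4)** (Weak maximum principle [Li].) Let $U$ be a ball or $\mathbb R^d$. Suppose $z$ is bounded and continuous on $[s,t]\times\overline U$, and solves $\mathcal Lz=Wz$ weakly with $W\in L^\infty$. If $z\le0$ on the parabolic boundary, then $z\le0$.

"Interpolation" always means the inequality $\|h\|_{(1-\theta)m+\theta m'}\le\|h\|_m^{1-\theta}\|h\|_{m'}^\theta$, applied to each block or increment. We also use, for $0\le b<2$,
$$\int_0^te_j(s)\,s^{b/2}ds\lesssim2^{-j(2+b)},\qquad\int_0^te_j(t-s)\,s^{-1/2}ds\lesssim2^{-jb}\,t^{(1-b)/2}. \tag{4}$$
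The second bound follows from $e_j(t)\lesssim(4^jt)^{-b/2}$.

**Lemma 3.** *(i) For $0\le t\le T$ and $b\in\mathbb R$,*
$$\|\Delta_jP_t(f\prec h)-f\,\Delta_jP_th\|_{m+m'}\lesssim2^{-j(a+b)}e_j(t)\,\|f\|_{a,m}\|h\|_{b,m'} .$$

*(ii) Let $u_t=P_tu_0+\mathcal I(\xi+B)_t$, where $\|u_0\|_{\beta,m}+\|\xi_t\|_{\beta-2,m}+t^{1/2}\|B_t\|_m\le\Lambda$ for all $t$. Then $|u|_{\beta,m}\lesssim\Lambda$.*

*Proof.* (i) By the Fourier supports, for a fixed $n_0$ the difference at $x$ equals
$$\sum_{|i-j|\le n_0}\int k_{j,t}(y)\,\big(S_{i-1}f(x-y)-f(x)\big)\,\Delta_ih(x-y)\,dy .$$
The middle factor is $\lesssim(2^{-ia}+|y|^a)\langle x\rangle^m\langle y\rangle^m\|f\|_{a,m}$. Now apply (F3).

(ii) By (F3) and (4), $\|\Delta_ju_t\|_m\lesssim\Lambda2^{-j\beta}$. Hence $\|u_t-S_Ju_t\|_m\lesssim\Lambda2^{-J\beta}$. The equation gives $\|\partial_tS_Ju_t\|_m\lesssim\Lambda(2^{J(2-\beta)}+t^{-1/2})$. Choosing $4^{-J}\simeq t-s$ yields $\|u_t-u_s\|_m\lesssim\Lambda(t-s)^{\beta/2}$. ∎

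### Controlled pairs

For a pair of functions $(f,f')$ at a fixed time, set
$$[f,f']_{b,m}=\sup_j2^{jb}\|\Delta_jf-f'\Delta_jZ\|_m .$$
For time-dependent pairs, set
$$N_m(f,f')=|f|_{a,m}+\sup_{t>0}t^{1/2}[f_t,f'_t]_{2a,m}.$$
Lemma 3(i) with $t=0$ shows that, for $b\le a+\beta$,
$$[f,f']_{b,m+\mu}\ \text{ and }\ \|f-f'\prec Z\|_{b,m+\mu}\ \text{ differ by at most }C\|f'\|_{a,m}. \tag{5}$$

**Lemma 4** (chain and product rules). *For $\Phi\in W^{2,\infty}(\mathbb R^k)$ and $\mathbb R^k$-valued $(u,u')$,*
$$[\Phi(u),\nabla\Phi(u)\cdot u']_{2a,m}\lesssim\|\Phi\|_{W^{2,\infty}}\big(1+[u,u']_{2a,m}+\|u\|_{a,m/2}^2\big).$$
*Moreover, $N_{m+m'}(fh,\,f'h+fh')\lesssim N_m(f,f')\,N_{m'}(h,h')$.*

*Proof.* Subtract $\nabla\Phi(u)\cdot(\Delta_ju-u'\Delta_jZ)$ in the first case, and $h(\Delta_jf-f'\Delta_jZ)+f(\Delta_jh-h'\Delta_jZ)$ in the second. What remains is
$$\Delta_j\Phi(u)-\nabla\Phi(u)\cdot\Delta_ju\qquad\text{and}\qquad\Delta_j(fh)-h\Delta_jf-f\Delta_jh .$$
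For $j\ge0$ the kernel $k_{j,0}$ has integral zero. So these are bounded pointwise by $C\|\nabla^2\Phi\|_\infty\int|k_{j,0}(y)||\delta_yu|^2dy$ and $\int|k_{j,0}(y)||\delta_yf||\delta_yh|\,dy$. Then (F2) and (F3) give the factor $2^{-2aj}$. For $j=-1$, bound each term separately. Finally, $|fh|_{a,m+m'}\lesssim|f|_{a,m}|h|_{a,m'}$ by (F2). ∎

### The product

Suppose $f,f'\in\mathcal C^a_m$ and $[f,f']_{2a,m}<\infty$. Define $(f,f')\diamond\eta=f\prec\eta+\zeta+B$, where
$$\zeta=f\succ\eta+f'\Psi,\qquad B=\sum_{|i-j|\le1}(\Delta_if-f'\Delta_iZ)\,\Delta_j\eta .$$
The series converges geometrically because $2a+\beta>2$. Together with (F1), this gives
$$\|f\prec\eta\|_{\beta-2,m+\mu}+\|\zeta\|_{a+\beta-2,m+\mu}\lesssim\|f\|_{a,m}+\|f'\|_{a,m},\qquad\|B\|_{m+\mu}\lesssim[f,f']_{2a,m}. \tag{6}$$
Replace $\eta$ by $S_n\eta$, keeping $Z$ and $\Psi$ fixed, and let $n\to\infty$. We get, in distributions,
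$$(f,f')\diamond\eta=\lim_{n}\big(f\,S_n\eta-f'\,(Z\circ S_n\eta)\big)+f'\Psi . \tag{7}$$

This has two consequences. First, for every Schwartz function $\phi$,
$$\phi\,\big((f,f')\diamond\eta\big)=(\phi f,\phi f')\diamond\eta . \tag{8}$$

Second, *the product (2) equals $(F(u),H(u))\diamond\eta$* whenever $u\in\mathcal C^\beta_m$ and $u^\sharp\in\mathcal C^{2a}_m$. The latter product is defined, by (5) and the chain rule. The expression (2) is the limit of the same expression with $S_n\eta$ in place of $\eta$, by the continuity properties through which it is defined. Expanding the two commutators, that expression telescopes to $F(u)S_n\eta-H(u)(Z\circ S_n\eta)+H(u)\Psi$, as in (7).

## 4. The linear estimate

**Proposition 5.** *Let the noise have any weight $\mu>0$, and put $\nu=(K-3)\mu$. Suppose that $\mathcal Lu=(f,f')\diamond\eta+g$ and $N:=N_\nu(u,f)<\infty$. Suppose also that, for some $E,C_0\ge0$,*
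$$\|u_0\|_{\beta,\mu}+\sup_t\big(\|u_t\|_\mu+\|f_t\|_0\big)\le C_0E, \tag{H1}$$
$$N_{\nu+2\mu}(f,f')+\sup_t\big(\|f'_t\|_{a,\nu+2\mu}+\|g_t\|_{a-1,\nu+2\mu}\big)\le C_0(E+N). \tag{H2}$$
*Then, with a constant that also depends on $C_0$,*
$$X:=|u|_{\beta,K\mu}+\sup_{t>0}t^{a/2}[u_t,f_t]_{a+\beta,K\mu}\lesssim E .$$

*Proof.* We first show that $X\lesssim E+N$. For $|u|_{\beta,K\mu}$ this follows from (6) and Lemma 3(ii). For the other term, Duhamel's formula for $u$ and $Z$ gives
$$\begin{aligned}\Delta_ju_t-f_t\Delta_jZ_t={}&\Delta_jP_tu_0-f_t\Delta_jP_tZ_0+\int_0^t\Big\{\Delta_jP_{t-s}(f_s\prec\eta_s)-f_s\Delta_jP_{t-s}\eta_s\\&\qquad+(f_s-f_t)\Delta_jP_{t-s}\eta_s+\Delta_jP_{t-s}(\zeta_s+g_s+B_s)\Big\}\,ds .\end{aligned}\tag{9}$$
We estimate in $\|\cdot\|_{K\mu}$. The first two terms are $\lesssim E\,2^{-j\beta}e_j(t)\lesssim E\,t^{-a/2}2^{-j(a+\beta)}$. By Lemma 3(i), (F3) and (6), the integrand is
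$$\lesssim(E+N)\,e_j(t-s)\big(2^{j(2-a-\beta)}+(t-s)^{a/2}2^{j(2-\beta)}+s^{-1/2}\big).$$
By (4), its integral is $\lesssim(E+N)\,t^{-a/2}2^{-j(a+\beta)}$. Hence $X\lesssim E+N$.

Now let $\theta=2a/(a+\beta)<1$. The choice of $K$ means that $\nu=(1-\theta)\mu+\theta K\mu$. Also $\theta(a+\beta)=2a$ and $\theta\beta\ge a$. By (H1), $\|u_t\|_\mu+[u_t,f_t]_{0,\mu}\lesssim E$. Interpolation therefore gives
$$N\lesssim E^{1-\theta}X^\theta\lesssim E^{1-\theta}(E+N)^\theta .$$
Since $N$ is finite, $N\lesssim E$, and so $X\lesssim E$. ∎

In both applications we will have $p:=6K\mu\le1$. For $A\ge1$ put
$$\psi(t,x)=(1+t)\big(A+\langle x\rangle^p\big),\qquad\tau(x)=\frac1{\partial_t\psi}=\frac1{A+\langle x\rangle^p}.$$
Since $\beta>2/3$, we have $\tau(x_0)^{\beta/2}\le\tau(x_0)^{1/3}\le A^{-1/6}\langle x_0\rangle^{-K\mu}$. Thus every function $v$ satisfies
$$|v(t,x)-v(s,x)|\le2A^{-1/6}\,|v|_{\beta,K\mu}\qquad\text{if }|t-s|\le\tau(x_0)\text{ and }|x-x_0|\le1 . \tag{10}$$

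## 5. Existence

Call a noise *smooth* if $\eta,Z,\Psi$ and all their space derivatives are bounded on $[0,T]\times\mathbb R^d$. In that case $c=Z\circ\eta-\Psi$ is bounded. By (7), the equation with a nonlinearity $G\in W^{2,\infty}$ becomes
$$\mathcal Lv=G(v)\,\eta-c\,(GG')(v). \tag{11}$$

This is a classical equation, whose right side is bounded and Lipschitz in $v$. For each initial value in $\mathcal C_0^\beta$, Picard iteration gives a unique bounded continuous solution. By Lemma 3(ii) and (F3), it satisfies $N_0(v,G(v))<\infty$. By (F4), solutions obey the comparison principle. The constants in the next two lemmas depend on the noise only through $M$.

**Lemma 6.** *Let the noise be smooth, of any weight $\mu>0$. Let $v$ be such a solution of (11), with $\|G\|_{W^{2,\infty}}+\|v_0\|_{\beta,\mu}+\sup_t\|v_t\|_\mu\le R$. Then*
$$|v|_{\beta,K\mu}+\sup_{t>0}t^{a/2}[v_t,G(v_t)]_{a+\beta,K\mu}\le C(R).$$

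*Proof.* Apply Proposition 5 with $f=G(v)$, $f'=(GG')(v)$, $g=0$ and $E=1$. Condition (H1) is clear, and $|f|_{a,\nu}+|f'|_{a,\nu}\lesssim1+N$ by (F2). At each time, the boundedness of $f$ and interpolation give
$$\|v\|^2_{a,(\nu+\mu)/2}\lesssim1+[v,f]^2_{a,(\nu+\mu)/2}\le1+[v,f]_{0,\mu}\,[v,f]_{2a,\nu}\lesssim1+[v,f]_{2a,\nu}.$$
So the quadratic term in the chain rule is at most linear in $[v,f]_{2a,\nu}$. Hence $[f,f']_{2a,\nu+\mu}\lesssim1+[v,f]_{2a,\nu}$, which proves (H2). ∎

For the rest of this section $\mu\le1/K_*$, so $p\le1$.

**Lemma 7.** *Let the noise be smooth, and let $u$ solve (11) with $G=F$ and $u_0\in\mathcal C^\beta_0$. Then $|u|\le\psi$ for some $A$ that depends on the data only through upper bounds for $M$, $\|F\|_{W^{2,\infty}}$ and $\|u_0\|_\mu$.*

*Proof.* Since $-u$ solves (11) with $G(y)=-F(-y)$, it suffices to prove $u\le\psi$. Put $\lambda=1+T$, so that $|\nabla\psi|\le\lambda$. As $p>\mu$, we have $u_0\le\psi(0,\cdot)-1$ for large $A$.

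Suppose that $u-\psi$ is positive somewhere. Since $u$ is bounded, $u-\psi$ attains its maximum at some $(t_0,x_0)$, and $t_0>0$. Put $\bar u=u(t_0,x_0)$ and $s=\max(t_0-\tau(x_0),0)$. Then
$$u(t,x)-\bar u\le\lambda|x-x_0|\quad(s\le t\le t_0),\qquad u(s,x)-\bar u\le\lambda|x-x_0|-1. \tag{12}$$
Indeed, maximality gives
$$u(t,x)-\bar u\le\psi(t,x)-\psi(t_0,x_0)\le\lambda|x-x_0|-\frac{t_0-t}{\tau(x_0)} .$$
When $s=0$, the second bound in (12) follows instead from $u_0\le\psi(0,\cdot)-1$ and $\bar u\ge\psi(0,x_0)$.

We now construct a barrier. Fix a smooth $\chi$ that equals $1$ on $[-\lambda-2,\lambda+2]$ and is supported in $(-\lambda-3,\lambda+3)$. Let $v$ solve (11) on $[s,t_0]\times\mathbb R^d$ with
$$G(y)=\chi(y)\,F(\bar u+y),\qquad v(s,x)=(\lambda+2)\min(|x-x_0|,1)-1 .$$
The constants $\pm(\lambda+3)$ solve the same equation, so $|v|\le\lambda+3$. The norms $\|G\|_{W^{2,\infty}}$ and $\|v_s\|_{\beta,0}$ are bounded independently of $\bar u$ and $x_0$. Lemma 6 therefore gives $|v|_{\beta,K\mu}\le C$, with $C$ independent of $A,\bar u,s,t_0,x_0$.

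Take $A\ge(4C)^6$. By (10),
$$|v(t,x)-v(s,x)|\le\tfrac12\qquad\text{on }Q=[s,t_0]\times\{|x-x_0|\le1\}.$$
In particular $|v|<\lambda+2$ on $Q$, so $\bar u+v$ solves the same equation as $u$ there.

By (12), $u\le\bar u+v$ on the bottom of $Q$. The same holds on the side of $Q$, where $v\ge\lambda+\frac12$. Comparison in $Q$ now gives
$$\bar u=u(t_0,x_0)\le\bar u+v(t_0,x_0)\le\bar u-\tfrac12,$$
a contradiction. ∎

**Proof of Theorem 1(a).**

*Approximation.* Let $J_nh=\varphi(\cdot/n)\,S_nh$, where $\varphi\in C_c^\infty(\mathbb R^d)$ equals $1$ near $0$. Let $|b|<2$ and $\epsilon>0$. By (F1), the operators $J_n$ are uniformly bounded on $\mathcal C^b_\mu$, and they converge to the identity as maps into $\mathcal C^{b-\epsilon}_{\mu+1}$. Put
$$\eta^n=J_n\eta,\qquad\Psi^n=J_n\Psi,\qquad Z^n_t=P_tJ_nZ_0+(\mathcal I\eta^n)_t .$$
These are smooth noises of weight $\mu$ with $M$ bounded uniformly in $n$. Also $\|\Delta_j(Z^n_t-Z_t)\|_{\mu+1}\to0$ for each $j$ and $t$.

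Let $u^n$ solve (11) for these noises, with $G=F$ and initial value $J_nu_0$. By Lemma 7, $\sup_{n,t}\|u^n_t\|_p<\infty$. Lemma 6, with $p$ in place of $\mu$, then gives
$$|u^n|_{\beta,Kp}+\sup_{t>0}t^{a/2}[u^n_t,F(u_t^n)]_{a+\beta,Kp}\le C, \tag{13}$$
where the bracket refers to $Z^n$.

*Passage to the limit.* By Arzelà–Ascoli, a subsequence converges locally uniformly to some $u$. Each block converges pointwise, so $u$ satisfies (13) with respect to $Z$.

By interpolation, $F(u^n_t)\to F(u_t)$ and $H(u^n_t)\to H(u_t)$ in $\mathcal C^a_{Kp+1}$. By (F1), the terms $f\prec\eta$ and $\zeta$ of the product $(F(u^n),H(u^n))\diamond\eta^n$ therefore converge.

By (13) and the chain rule, $[F(u^n_t),H(u^n_t)]_{2a,2Kp}\lesssim t^{-1/2}$. So the series $B$ converges term by term under a summable majorant. Thus, for each $t>0$, the products converge in distributions to $(F(u),H(u))\diamond\eta$. By (6) they are $O(t^{-1/2})$, so we may integrate in time. Hence $u$ is a weak solution of (1).

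*Bounds on $u^\sharp$.* Let $m=K_*\mu\ge Kp+\mu$. By (F1), $\|u^\sharp_t\|_{\beta,m}\lesssim1$. By (5) and (13), $\|u^\sharp_t\|_{a+\beta,m}\lesssim t^{-a/2}$. Interpolation gives $\|u^\sharp_t\|_{2a,m}\lesssim t^{\beta/2-a}$.

Finally, $|Z|_{\beta,\mu}<\infty$ by Lemma 3(ii), so $\|Z_t-Z_s\|_{\beta-\alpha,\mu}\lesssim(t-s)^{\alpha/2}$ by interpolation. Apply (F1) to
$$u^\sharp_t-u^\sharp_s=u_t-u_s-\big(F(u_t)-F(u_s)\big)\prec Z_t-F(u_s)\prec(Z_t-Z_s).$$
This gives $\|u^\sharp_t-u^\sharp_s\|_m\lesssim(t-s)^{\alpha/2}$ and completes the proof of (3). ∎

**Remark 8.** If $Z_0=0$, then $t\mapsto u_t^\sharp-P_tu_0$ is continuous from $[0,T]$ to $\mathcal C^\beta_m$. So $u^\sharp$ is continuous in that norm wherever the heat flow $P_tu_0$ is. The case $F=0$ shows that no more can hold.

To see this, take $b=1$ in the second bound of (4). It shows that the integral in (9) is $O(2^{-j})$ uniformly in $t$. This bound passes from $u^n$ to $u$, so by (5), $u^\sharp_t-P_tu_0$ is bounded in $\mathcal C^1_m$. Now interpolate with its continuity in $\|\cdot\|_m$.

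## 6. Uniqueness

**Proof of Theorem 1(b).** Let $u,v$ be solutions of weight $m=1/K_*$. The noise also has weight $m$. By (5) and the chain rule, $[u_t,F(u_t)]_{2a,2m}$ and $[F(u_t),H(u_t)]_{2a,2m}$ are $O(t^{-1/2})$. Then (6) and Lemma 3(ii) give $|u|_{\beta,3m}<\infty$. The same holds for $v$.

From now on we regard the noise as having weight $\mu=3m$. Then $p=18/(7K)\le1$, and
$$N_\mu(u,F(u))+N_\mu(v,F(v))<\infty .$$

*Linearization.* The function $\Phi(y,z)=\int_0^1F'(z+\sigma(y-z))\,d\sigma$ belongs to $W^{2,\infty}(\mathbb R^2)$. Put
$$V=\Phi(u,v),\qquad V'=\partial_y\Phi(u,v)\,F(u)+\partial_z\Phi(u,v)\,F(v).$$
By the chain rule and (F2), $N_{2\mu}(V,V')+|V^2+V'|_{a,\mu}<\infty$. Moreover,
$$F(u)-F(v)=V(u-v),\qquad H(u)-H(v)=(V^2+V')(u-v).$$
The second identity is obtained by applying $F(y)\partial_y+F(z)\partial_z$ to $F(y)-F(z)=\Phi(y,z)(y-z)$.

*The maximum point.* Suppose that $u\ne v$, and let $A\ge1$. The function $|u-v|e^{-\psi}$ attains a maximum $E>0$ at some $(t_0,x_0)$, and $t_0>0$. On $[0,t_0]$ define
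$$w=\phi\,(u-v),\qquad\phi=e^{-\psi(t_0,\cdot)} .$$
Then
$$w_0=0,\qquad|w(t_0,x_0)|=E,\qquad|w(t,x)|\le E\,e^{-(t_0-t)/\tau(x)}. \tag{14}$$
By (8), $\mathcal Lw=(f,f')\diamond\eta+g$, where
$$f=Vw,\qquad f'=(V^2+V')w=V'w+Vf,\qquad g=w\,\frac{\Delta\phi}\phi-2\operatorname{div}\Big(w\,\frac{\nabla\phi}\phi\Big).$$

We check the hypotheses of Proposition 5 on $[0,t_0]$.

- The product rule with the pair $(\phi,0)$ shows that $N=N_\nu(w,f)$ is finite.
- (H1) follows from (14) and the boundedness of $V$.
- The product rule with the pair $(V,V')$ gives $N_{\nu+2\mu}(f,f')\lesssim N$, and (F1) gives $\|f'_t\|_{a,\nu+\mu}\lesssim N$.
- Since $p\le1$, the functions $\nabla\phi/\phi$ and $\Delta\phi/\phi$ and all their derivatives are bounded, uniformly in $A$ and $t_0$. Hence $\|g_t\|_{a-1,\nu}\lesssim N$, and (H2) holds.

Therefore $|w|_{\beta,K\mu}\le CE$, where $C$ depends on $u$ and $v$ but not on $A$ or $t_0$.

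Let $s=\max(t_0-\tau(x_0),0)$. By (14), $|w(s,x_0)|\le E/2$, whether or not $s=0$. Then (10) gives
$$E/2\le|w(t_0,x_0)-w(s,x_0)|\le2CA^{-1/6}E .$$
This is false for $A>(4C)^6$. Hence $u=v$. ∎
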